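\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\noindent{\bf Proof}.}{\hfill $\Box$ \vspace*{4mm}}
\numberwithin{equation}{section}

\renewcommand\appendix{\par
  \setcounter{section}{0}
  \renewcommand\thesection{Appendix \Alph{section}}
  \renewcommand\theequation{\Alph{section}.\arabic{equation}}}

\newcommand{\Imag}{{\rm Im}\,}
\newcommand{\cof}{{\rm cof}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Stability and instability of shock waves\\ in compressible thermoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
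\maketitle

\begin{abstract}
We study the multidimensional stability of shock waves in an elastic medium without viscosity and heat conduction, taking into account the conservation of energy. For neo-Hookean materials we find the exact domains of uniform stability, weak stability and violent instability. The equation of state, the deformation, the strength of the shock and the space dimension are arbitrary. The result contains the known criteria of isentropic elastodynamics and of full gas dynamics. In contrast with the isentropic case, the elastic force can destabilize a shock, even for the equation of state of a polytropic gas, and we find the sharp threshold for this effect. The proofs rest on an explicit formula for the Lopatinski determinant of a fast shock in an arbitrary thermoelastic material. The same formula gives necessary and sufficient stability conditions for longitudinal shocks in general isotropic materials, under explicit assumptions on the moduli.
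\end{abstract}

\section{Introduction}
\label{s1}

In Lagrangian coordinates $x\in\mathbb{R}^d$, $d\geq 2$, the adiabatic motion $y(t,x)$ of a thermoelastic medium obeys the conservation laws \cite{Daf}
\begin{equation}\label{sys}
\partial_tF-\nabla v=0,\qquad \partial_tv-{\rm div}\,P=0,\qquad \partial_tE-{\rm div}\,(P^{\top}v)=0 .
\end{equation}
Here $F=\nabla y$, $v=\partial_ty$ and $E=e+\frac12|v|^2$. The specific internal energy $e(F,S)$ is a smooth function of $F$ and the entropy $S$, the stress is $P=e_F$, and the temperature is $T=e_S>0$. The {\it isentropic} system consists of the first two equations, with $e=e(F)$. Our main example is the neo-Hookean material
\begin{equation}\label{nh}
e=\frac{\mu}{2}|F|^2+h(J,S),\qquad J=\det F>0,\quad \mu>0,\quad h_{JJ}>0,
\end{equation}
with an otherwise arbitrary equation of state $h$. Its density is $\rho=1/J$ and its Cauchy stress is $\mu\rho FF^{\top}+h_JI$. For $\mu=0$ one gets full gas dynamics. The isentropic system with $\mu=1$ is the Lagrangian form of the equations studied in \cite{MTT,T22,ST}.

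A planar shock is called {\it uniformly stable} if the linearized problem satisfies the uniform Kreiss--Lopatinski condition \cite{Kreiss,M1}. It is {\it violently unstable} if this problem has exponentially growing normal modes, and {\it weakly stable} in the remaining case. For gases the three domains go back to D'yakov \cite{Dy} and Kontorovich \cite{Ko}. Majda \cite{M2} and M\'etivier \cite{Met} showed that uniform stability implies structural stability, that is, local existence and uniqueness of nearby curved shock fronts.

Morando, Trakhinin and Trebeschi \cite{MTT} considered isentropic neo-Hookean materials for $d=2$. By the energy method they found a sufficient condition for uniform stability. They deduced from it that elasticity is stabilizing and that compressive shocks are structurally stable for convex equations of state. Trakhinin \cite{T22} proved that the condition is also necessary and that violent instability never occurs. Shafeev and Trakhinin \cite{ST} extended this to $d=3$. Plaza and Vallejo \cite{PV} treated the same materials in any dimension when $h'''<0$. All these papers leave out the energy equation, although a strong shock produces entropy. For other isotropic materials we mention Corli's work on weak shocks \cite{Co} and the paper of Yegoryushkin and Shubin \cite{YS}. The latter factorizes the dispersion equation for longitudinal shocks and gives sufficient conditions for instability when the entropy enters the energy additively.

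We solve the linear stability problem completely for the full system \eqref{sys}, \eqref{nh}. In Section \ref{s2} we describe the shocks. In Section \ref{s3} we compute the Lopatinski determinant of a fast shock in an arbitrary material. The reduction of this determinant to a single mode is classical \cite{GK,T03,BS}. What we use is that it can then be expressed through the Taylor remainder of the stress and the Gr\"uneisen tensor.

In Section \ref{s4} we prove the main result, Theorem \ref{t1}, which gives the three domains for all Lax shocks in the material \eqref{nh}. With the energy equation, the zeros of the determinant are in general governed by a polynomial of degree six. We locate them by showing that the determinant is, up to a nonzero factor, the difference of a Herglotz function and a linear function. Theorem \ref{t2} tells when a gas-dynamical shock stays stable under all deformations. It contains the result of \cite{MTT} on convex equations of state, and it shows that the stabilizing role of elasticity does not survive the passage to the full system. For example, for a monatomic polytropic gas all deformations give uniformly stable shocks if and only if the density ratio does not exceed $1+\sqrt3/2$. A similar loss of uniform stability is known in magnetohydrodynamics \cite{T03}.

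In Section \ref{s5} we drop assumption \eqref{nh} and treat longitudinal shocks in general isotropic materials (Theorem \ref{t3}). We do not obtain explicit inequalities when the material and the deformation are both arbitrary, and we do not study the nonlinear problem for weakly stable shocks.

\section{The free boundary problem and planar shock waves}
\label{s2}

We write \eqref{sys} as $\partial_tU+\sum_j\partial_jf_j(U)=0$ with $U=(F,v,E)$. For $\xi\in\mathbb{C}^d$ put
\[
f_\xi=\sum_j\xi_jf_j=-(v\otimes\xi,\;P\xi,\;v\cdot P\xi),\qquad A_\xi=f_\xi'(U).
\]
The products $\cdot$ and $:$ are bilinear, also for complex arguments. Let $C=e_{FF}$, and define the acoustic tensor by $\cA(\xi)r=(C(r\otimes\xi))\xi$. Then
\begin{equation}\label{char}
\det(\omega-A_\xi)=\omega^{d^2-d+1}\det(\omega^2-\cA(\xi)).
\end{equation}
At the states under consideration we assume strong ellipticity: $\cA(\xi)>0$ for real $\xi\neq0$.

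Let $x_1=\varphi(t,x')$ be the front. Let $U^+$ be the state behind it ($x_1<\varphi$) and $U^-$ the state ahead of it. We write $[u]=u^--u^+$. The free boundary problem consists of \eqref{sys} on both sides, initial data, and the jump conditions
\begin{equation}\label{RH}
\partial_t\varphi\,[U]-[f_1]+\sum_{j\geq2}\partial_j\varphi\,[f_j]=0 .
\end{equation}

Consider a planar shock with constant states. By a Galilean transformation and linear changes of variables we may assume that
\[
v^+=0,\qquad F^+=I,\qquad \varphi=st,\quad s>0 .
\]
Thus the state behind the shock serves as the reference configuration. With $N=(1,0,\ldots,0)$, conditions \eqref{RH} say that for some vector $a\neq0$
\begin{equation}\label{RH0}
[F]=a\otimes N,\qquad [v]=-sa,\qquad [P]N=s^2a,\qquad [E]=a\cdot P^-N .
\end{equation}
From now on $C$, $\cA$, $A_\xi$ and $T$ are evaluated at $U^+$. We consider {\it fast Lax shocks}. This means that exactly one eigenvalue of $\cA(N)$, counted with multiplicity, is greater than $s^2$, while the other eigenvalues and all those of $\cA^-(N)$ are less than $s^2$.

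For the material \eqref{nh} the normalization gives $e=\frac12\tr(FBF^{\top})+h(J,S)$ with a rescaled $h$. The matrix $B>0$ is $\mu$ times the left Cauchy--Green tensor behind the shock. Put
\[
p=-h_J,\qquad c^2=h_{JJ}^+,\qquad \cG=-h_{JS}^+/h_S^+ .
\]
Then $c$ and $\cG$ are the sound speed and the Gr\"uneisen coefficient behind the shock, $P=FB-p\,\cof F$, and
\begin{equation}\label{Cnh}
CH=HB+c^2(\tr H)I-p^+\big((\tr H)I-H^{\top}\big),\qquad \cA(\xi)=(\xi\cdot B\xi)I+c^2\xi\otimes\xi .
\end{equation}
Since $\cof(I+a\otimes N)N=N$, we have $\cA^-(N)=B_{11}I+h_{JJ}^-N\otimes N$. The shear speed is therefore the same on both sides. Hence every Lax shock is fast, and the Lax conditions read $h_{JJ}^-<s^2-B_{11}<c^2$.

The third relation in \eqref{RH0} becomes $(s^2-B_{11})a=(p^+-p^-)N$. So $a=\eps N$, where $\eps=R-1$ and $R=\det F^-=\rho^+/\rho^-$. The remaining conditions are
\begin{equation}\label{Hug}
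p^+-p^-=\eps(s^2-B_{11}),\qquad h^--h^+=-\tfrac12\eps(p^++p^-).
\end{equation}
These are the jump and Lax conditions of gas dynamics with $s^2-B_{11}$ in place of $s^2$. Thus {\it an elastic Lax shock is the same thing as a gas-dynamical Lax shock together with an arbitrary matrix $B>0$}.

\section{The linearized problem and its Lopatinski determinant}
\label{s3}

Put $z=x_1-\varphi$ and linearize about a planar fast Lax shock. All characteristics ahead of the front run into it, so the perturbation there may be taken to be zero. For the perturbations $\dot U$ and $\dot\varphi$ we get
\begin{equation}\label{lin}
\begin{split}
&\partial_t\dot U+(A_1-s)\partial_z\dot U+\sum_{j\geq2}A_j\partial_j\dot U=0\quad\mbox{for }z<0,\\
&(A_1-s)\dot U+\partial_t\dot\varphi\,[U]+\sum_{j\geq2}\partial_j\dot\varphi\,[f_j]=0\quad\mbox{on }z=0 ,
\end{split}
\end{equation}
where $A_j=f_j'(U^+)$. We look for modes $\exp(i(kz+\eta\cdot x-\tau t))$ with $\Imag\tau>0$ and real $\eta\perp N$. Throughout the paper
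\[
\xi=kN+\eta,\qquad\omega=\tau+sk .
\]
The dispersion relation is $\det(\omega-A_\xi)=0$. By hyperbolicity it has no real roots $k$. The number of roots with $\Imag k>0$ can therefore be counted at $\eta=0$, and it equals the number of eigenvalues of $A_1$ greater than $s$ (Hersh's lemma \cite{Hersh}). In our case there is exactly one such root. We denote it by $k=k(\tau,\eta)$. It has $\Imag\omega>0$, so by \eqref{char} there is a vector $r\neq0$, unique up to a factor, with
\begin{equation}\label{eig}
\cA(\xi)r=\omega^2r .
\end{equation}
The function $k$ extends continuously to $\Imag\tau\geq0$, because its cluster set at a boundary point is connected and finite. Moreover, $\omega\neq0$ for $(\tau,\eta)\neq0$. Indeed, $\omega=0$ forces $k$ to be real, and then $\xi=0$ by strong ellipticity.

Let $l$ be a left null vector of $\omega-A_\xi$. The traces of the solutions decaying as $z\to-\infty$ fill the hyperplane $l(A_1-s)\dot U=0$. Hence the Lopatinski determinant of \eqref{lin} is
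\[
\Delta=l\big(\tau[U]-[f_\eta]\big).
\]
The shock is violently unstable if $\Delta=0$ at some point with $\Imag\tau>0$. It is uniformly stable if $|\Delta|/|l|$ is bounded away from zero for $\Imag\tau>0$, $|\tau|^2+|\eta|^2=1$ (see \cite{M1,BS}).

\begin{proposition}\label{p1}
For a fast Lax shock in an arbitrary material put
\[
\cR=[P]-C(a\otimes N),\qquad \Gamma=-P_S^+/T .
\]
Then one can choose $l$ so that
\begin{equation}\label{Delta}
\Delta=\omega\;r\cdot\cR\xi+s\,(r\cdot\Gamma\xi)\big(s|a|^2\tau-a\cdot[P]\eta\big).
\end{equation}
If $r$ is chosen continuous and nonzero on the set $\Imag\tau\geq0$, $(\tau,\eta)\neq0$, then the shock is uniformly stable if and only if \eqref{Delta} has no zeros in this set. For the isentropic system the same is true with $\Gamma=0$.
\end{proposition}

\begin{proof}
For a matrix $X$, a vector $u$ and a scalar $q$ define
\[
l(X,u,q)=-C(r\otimes\xi):X+\omega\,r\cdot u+(r\cdot\Gamma\xi)(q-P^+:X).
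\]
A variation $(\dot F,\dot v,\dot S)$ of $U^+$ gives $(\omega-A_\xi)\dot U=(X,u,q)$ with
\[
X=\omega\dot F+\dot v\otimes\xi,\qquad u=\omega\dot v+(C\dot F+P_S^+\dot S)\xi,\qquad q-P^+:X=\omega T\dot S .
\]
In $l(X,u,q)$ the terms with $\dot F$ cancel by the symmetry of $C$, those with $\dot v$ by \eqref{eig}, and those with $\dot S$ by the definition of $\Gamma$. So $l$ is a left null vector.

By \eqref{RH0}, $\tau[U]-[f_\eta]=\omega[U]-[f_\xi]=(X,u,q)$, where now
\[
X=a\otimes(\omega N-s\xi),\qquad u=[P]\xi-s\omega a,\qquad q=a\cdot P^-(\omega N-s\xi).
\]
By \eqref{eig} the first two terms of $l(X,u,q)$ add up to $\omega\,r\cdot\cR\xi$. Also
\[
q-P^+:X=a\cdot[P](\tau N-s\eta)=s^2|a|^2\tau-s\,a\cdot[P]\eta .
\]
This proves \eqref{Delta}. Since $\omega\neq0$, the vector $l$ is continuous and nonzero wherever $r$ is, and the second claim follows by compactness. In the isentropic case we omit $q$ and $\dot S$.
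\end{proof}

Two lemmas will locate the zeros of \eqref{Delta}.

\begin{lemma}\label{l1}
Let $Q\geq0$ be a real symmetric matrix with $Q_{11}<s^2$. If $\Imag k>0$ and $\Imag\tau\geq0$, then $\Xi=\omega^2-\xi\cdot Q\xi\neq0$ and $\Imag(\omega/\Xi)<0$.
\end{lemma}

\begin{proof}
Write $\omega=\omega'+i\omega''$ and $Q^{1/2}\xi=X+iY$. Then $|Y|<s\,\Imag k\leq\omega''$, and hence
\[
\Imag(\Xi\bar\omega)=\omega''(\omega''^2-|Y|^2)+\omega''(\omega'^2+|X|^2)-2\omega'X\cdot Y>0 .
\]
\end{proof}

\begin{lemma}\label{l2}
Let $\zeta_-<0<\zeta_+$ and $\mathbb{E}=\mathbb{R}\setminus(\zeta_-,\zeta_+)$. Let $\Phi$ be holomorphic for $\Imag\zeta>0$ and continuous for $\Imag\zeta\geq0$. Suppose that $\Phi-\lambda\zeta$ is bounded for some $\lambda>0$, that $\Imag\Phi>0$ on $(\zeta_-,\zeta_+)$, and that $\Imag\Phi=0$ on $\mathbb{E}$. Put $f=\Phi-\kappa\zeta$ with $\kappa\in\mathbb{R}$.

{\rm(a)} The inequalities $f(\zeta_-)<0<f(\zeta_+)$ hold if and only if $\kappa\neq\lambda$ and $f$ has no zeros with $\Imag\zeta\geq0$.

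{\rm(b)} The function $f$ has a zero with $\Imag\zeta>0$ if and only if $\kappa>\kappa_*:=\sup_{\mathbb{E}}\Phi(\zeta)/\zeta$.

{\rm(c)} The limit $b=\lim_{\zeta\to\infty}(\Phi-\lambda\zeta)$ exists. If $b=0$, then $\kappa_*=\lambda$. Otherwise $\kappa_*>\lambda$.
\end{lemma}

The proof is given in \ref{appA}.

\section{Neo-Hookean materials with general deformations}
\label{s4}

We rescale time so that $c=1$ and follow the notation of \cite{MTT}:
\[
M=\frac sc,\quad \cB=\frac{B}{c^2},\quad M_1^2=\cB_{11},\quad M_*^2=1+M_1^2,\quad w=M^2-M_1^2,\quad \beta=\sqrt{M_*^2-M^2}.
\]
Here $w=1-\beta^2\in(0,1)$ is the squared downstream Mach number of the underlying gas-dynamical shock. For a unit vector $\nu\perp N$ put
\[
\ell=N\cdot\cB\nu,\qquad M_2^2=\nu\cdot\cB\nu,\qquad \sigma=\sqrt{M_*^2(1+M_2^2)-\ell^2}.
\]
Since $\ell^2<M_1^2M_2^2$, we have $\sigma>M_2$ and $M\sigma>|\ell|$. Finally, let
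\[
g=\cG(R-1),\qquad K=\frac{\eps w}{\beta^2},\qquad \kappa=\frac{gM}{\beta^2}.
\]

Let $\Pi=I-N\otimes N$. Then $\cof F^-=I+\eps\Pi$, and \eqref{Cnh}, \eqref{Hug} give
\[
[P]=\eps(N\otimes\cB N+wI-p^-\Pi),\qquad C(a\otimes N)=\eps(N\otimes\cB N+I-p^+\Pi).
\]
Therefore $\cR=\eps(-\beta^2I+\eps w\Pi)$, $\Gamma=\cG I$, and $a\cdot[P]\nu=\eps^2\ell$.

By Lemma \ref{l1} the root $k$ does not belong to the shear factor $\omega^2-\xi\cdot\cB\xi$ when $\Imag k>0$. Hence $\omega^2=\xi\cdot\xi+\xi\cdot\cB\xi$, and we can take $r=\xi$, which does not vanish for $(\tau,\eta)\neq0$.

For $\eta=0$ we have $\omega=M_*k$ and
\begin{equation}\label{1D}
\Delta=\eps k^2\tau\,\big(gM^2-M_*(M_*+M)\big).
\end{equation}
By homogeneity it remains to consider $\eta=\nu$. With $\zeta=M\tau-\ell$, formula \eqref{Delta} becomes
\begin{equation}\label{DeltaNH}
\Delta=-\eps\beta^2\,\Xi\,\big(\Phi-\kappa\zeta\big),\qquad \Xi=1+k^2,\qquad \Phi=\omega\Big(1-\frac K\Xi\Big).
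\end{equation}
Here $\Xi\neq0$ for $\Imag\zeta\geq0$. This is clear for real $k$. For $\Imag k>0$ it follows from Lemma \ref{l1}, since $\Xi=\omega^2-\xi\cdot\cB\xi$.

The dispersion relation is
\begin{equation}\label{quad}
\beta^2k^2-2\zeta k+1+M_2^2-\tau^2=0 ,
\end{equation}
and its root with $\Imag k>0$ is
\[
k=\frac1{\beta^2}\Big(\zeta+\frac{M_*}{M}\sqrt{(\zeta-\zeta_-)(\zeta-\zeta_+)}\Big),\qquad \zeta_\pm=\frac{\beta(\pm M\sigma-\beta\ell)}{M_*^2}.
\]
The square root is holomorphic off $[\zeta_-,\zeta_+]$ and behaves like $\zeta$ at infinity. We have $\zeta_-<0<\zeta_+$. The root $k$ is real on $\mathbb{E}$, and $\Imag k>0$ on $(\zeta_-,\zeta_+)$. At the glancing point $\zeta_+$ the values of $k$ and $\omega$ are
\begin{equation}\label{glan}
k_+=\frac{\zeta_+}{\beta^2}=\frac{M\sigma-\beta\ell}{\beta M_*^2}>0,\qquad \omega_+=\frac\sigma\beta .
\end{equation}
As $\zeta\to\infty$,
\begin{equation}\label{asym}
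\Phi=\lambda\zeta+b+o(1),\qquad \lambda=\frac{M_*}{M(M_*-M)},\qquad b=\ell\Big(\frac1M+\frac1{M_*}\Big).
\end{equation}
The one remaining assumption of Lemma \ref{l2} is the key point. It holds for every shock, compressive or not.

\begin{lemma}\label{l3}
$\Imag\Phi>0$ on $(\zeta_-,\zeta_+)$.
\end{lemma}

\begin{proof}
Write $k=k'+ik''$ with $k''>0$. Since $\tau$ is real, \eqref{quad} gives $\beta^2k'=\zeta$ and $\beta^2|k|^2=1+M_2^2-\tau^2$. Put $D=M(|k|^2-1)+2\tau k'$. Then
\[
\Imag(\omega\bar\Xi)=-k''D,\qquad |\Xi|^2=(|k|^2-1)^2+4k'^2,\qquad M\beta^2D=M^2(w+M_2^2)+\zeta^2-\ell^2 .
\]
Using $M^2=w+M_1^2$, the Cauchy--Schwarz inequality and $\ell^2\leq M_1^2M_2^2$, we get
\[
w\tau^2=\frac{w(\zeta+\ell)^2}{M^2}\leq\zeta^2+\frac{w\ell^2}{M_1^2}\leq\zeta^2+wM_2^2\leq\zeta^2+M^2M_2^2-\ell^2 .
\]
Hence $M\beta^2D\geq w(M^2+\tau^2)>0$. The Cauchy--Schwarz inequality also gives $D^2\leq(M^2+\tau^2)|\Xi|^2$. It follows that $0<D/|\Xi|^2\leq M\beta^2/w$, and so
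\[
\Imag\Phi=k''\Big(M+\frac{\eps w}{\beta^2}\,\frac{D}{|\Xi|^2}\Big)\geq Mk''\min(1,R)>0 .
\]
\end{proof}

We introduce two thresholds. The first is
\[
g_1=\frac{M_*(M_*+M)}{M^2}.
\]
The second is $g_2=g_1$ for $d\geq3$, while for $d=2$
\[
g_2=\max_{\nu=\pm(0,1)}\ \sup_{k\geq k_+}\ \frac{\omega\,\big(\beta^2-\eps w/(1+k^2)\big)}{M(M\omega-M^2k-\ell)},\qquad \omega=\sqrt{M_*^2k^2+2\ell k+1+M_2^2}.
\]
Neither threshold depends on $\cG$.

\begin{theorem}\label{t1}
Consider a planar Lax shock for \eqref{sys}, \eqref{nh} in any dimension $d\geq2$.

{\rm(a)} The shock is uniformly stable if and only if for all unit vectors $\nu\perp N$
\begin{equation}\label{usc}
(R-1)\left\{\frac{wM_*^4}{\beta^2M_*^4+(M\sigma-\beta\ell)^2}+\cG\,\frac{M(M\sigma-\beta\ell)}{\sigma M_*^2}\right\}<1 .
\end{equation}

{\rm(b)} If $d\geq3$, or if $d=2$ and $\cB_{12}=0$, then $g_2=g_1$, and the shock is violently unstable if and only if
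\begin{equation}\label{vio}
\cG(R-1)M^2\geq M_*(M_*+M).
\end{equation}
If $d=2$ and $\cB_{12}\neq0$, then $g_2>g_1$, and the shock is violently unstable if and only if $g=g_1$ or $g>g_2$.

In all other cases the shock is weakly stable. For the isentropic system the same is true with $\cG=0$.
\end{theorem}

\begin{proof}
By \eqref{asym} and Lemma \ref{l3}, Lemma \ref{l2} applies to $f=\Phi-\kappa\zeta$ for every $\nu$. The equality $\kappa=\lambda$ is the same as $g=g_1$. By \eqref{1D} the determinant vanishes identically for $\eta=0$ in this case, and it has no zeros with $\eta=0$, $\tau\neq0$ otherwise.

By Proposition \ref{p1} and Lemma \ref{l2}(a), uniform stability is thus equivalent to $f(\zeta_-)<0<f(\zeta_+)$ for all $\nu$. For real $\zeta\in\mathbb{E}$, replacing $(\zeta,\nu)$ by $(-\zeta,-\nu)$ changes the signs of $k$, $\omega$ and $f$. So it is enough to require $f(\zeta_+)>0$ for all $\nu$. After division by $\omega_+$ this reads
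\begin{equation}\label{usc1}
\frac{K}{1+k_+^2}+g\,\frac{Mk_+}{\omega_+}<1 ,
\end{equation}
which is \eqref{usc} in view of \eqref{glan}.

By Lemma \ref{l2}(b), the shock is violently unstable if and only if $g=g_1$ or $g>\beta^2\kappa_*/M$ for some $\nu$. By Lemma \ref{l2}(c) and \eqref{asym}, the number $\beta^2\kappa_*/M$ equals $g_1$ if $\ell=0$ and exceeds $g_1$ if $\ell\neq0$. For $d\geq3$ there is always a direction $\nu$ with $\ell=0$. For $d=2$ the half-line $\zeta\geq\zeta_+$ is parametrized by $k\geq k_+$, and the other half-line corresponds to $-\nu$. Hence $\beta^2\kappa_*/M=g_2$.
\end{proof}

For $\cG=0$ condition \eqref{usc} becomes
\[
(M\sigma-\beta|\ell|)^2>M_*^4(Rw-1),
\]
and violent instability is impossible. These are the results of \cite{MTT,T22,ST}. Setting formally $\cB=0$ in \eqref{usc} and \eqref{vio}, we get the gas-dynamical conditions $M^2(R-1)(1+\cG)<1$ and $\cG(R-1)M^2\geq1+M$ (see \cite{M1,BS}).

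For the nonlinear problem we use the following form of the theorem of Majda and M\'etivier \cite{M2,Met,Met00}. Suppose that, near each of the two states of a uniformly stable planar Lax shock, a system of conservation laws is Friedrichs symmetrizable and has characteristic speeds of constant multiplicity. Let $m$ be large. Take an $H^\infty$ perturbation of the initial states and front which is small in $H^{m+1}$ and satisfies the compatibility conditions of all orders. Then there is a unique local-in-time shock front solution, and it differs from the planar shock by functions in $H^m$.

\begin{corollary}\label{c1}
Let \eqref{usc} hold. Perturb the initial front and the state behind it as above, keeping the state ahead constant, in such a way that $F|_{t=0}$ is the gradient of a Lipschitz map. Then \eqref{sys}, \eqref{nh} has a unique local-in-time shock front solution with these data.
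\end{corollary}

\begin{proof}
The matrix $F$ remains a gradient, because $\partial_tF=\nabla v$ in the sense of distributions. For Lipschitz motions ${\rm div}\,\cof F=0$ and $\partial_tJ={\rm div}\,((\cof F)^{\top}v)$. So adding $p^+J$ to $h$ changes neither the solutions nor \eqref{usc}, and we may assume that $p^+=0$. Then $C>0$ by \eqref{Cnh}, and near $U^+$ the system is symmetric hyperbolic in the unknowns $(P,v,S)$. Its speeds have constant multiplicity by \eqref{char} and the form of the acoustic tensor.

Near $(F^-,S^-)$ replace $e$ by its first-order Taylor polynomial plus $\frac14s^2|F-F^-|^2$. The new system is symmetrizable near $U^-$, with speeds $0$ and $\pm s|\xi|/\sqrt2$. It has the same $U^-$ and $f_j(U^-)$, and hence the same Lopatinski determinant. For both systems all characteristics ahead of the front run into it, so the state there stays equal to $U^-$. The two free boundary problems therefore coincide, and the theorem of Majda and M\'etivier applies.
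\end{proof}

If the state ahead is also perturbed, one symmetrizes with a different multiple of $J$ on each side. This gives a nonconservative symmetric form like the one to which the theory of \cite{M2,Met} is applied in \cite{ST}. We do not go into this case here.

We now turn to the role of the elastic force.

\begin{theorem}\label{t2}
Fix a gas-dynamical Lax shock with parameters $R$, $w$, $\cG$, and consider the corresponding elastic shocks for all matrices $B>0$.

{\rm(a)} None of them is violently unstable if and only if $\cG(R-1)\leq2$.

{\rm(b)} If all of them are uniformly stable, then
\begin{equation}\label{all}
\cG(R-1)\big(1+\sqrt{1-w}\,\big)\leq1 .
\end{equation}
Conversely, if \eqref{all} holds and $Rw\leq1$, then all of them are uniformly stable.

{\rm(c)} For a polytropic gas with exponent $\gamma>1$ violent instability never occurs. There is a number $R_\gamma\in\big(1,\frac{\gamma+1}{\gamma-1}\big)$, determined by equality in \eqref{all}, with the following property. For $R\leq R_\gamma$ the shock is uniformly stable for every $B$. For $R>R_\gamma$ it is only weakly stable for some $B$. In particular, $R_{5/3}=1+\sqrt3/2$.
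\end{theorem}

The proof is given in \ref{appB}. For compressive isentropic shocks with a convex pressure law one has $Rw\leq1$ (see the proof of \cite[Lemma 4.1]{MTT}). So part (b) contains the uniform stability of these shocks. On the other hand, all shocks in a polytropic gas are uniformly stable, so by (c) elasticity destabilizes strong shocks. If $g>2$ and $w(\eps+g)<1$, then by (a) it even turns a uniformly stable gas-dynamical shock into a violently unstable one.

\section{Longitudinal shocks in general isotropic materials}
\label{s5}

Now let $d=2$ or $3$, and let $e(F,S)$ be an arbitrary frame-indifferent isotropic energy. We consider a {\it longitudinal} fast Lax shock. This means that $a=\eps N$, that $N$ is a principal axis of strain, and, for $d=3$, that the two lateral stretches are equal. As before, $R=1+\eps$.

The normalized energy is invariant under $F\mapsto OFO^{\top}$ for all orthogonal $O$ with $ON=\pm N$. Hence $[P]$, $\cR$ and $\Gamma$ are diagonal with equal lateral entries. For $\xi=kN+\nu$, $|\nu|=1$, the restriction of $\cA(\xi)$ to the span of $N$ and $\nu$ is
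\begin{equation}\label{Aiso}
\begin{pmatrix}\alpha_1k^2+\mu_2&\delta k\\ \delta k&\mu_1k^2+\alpha_2\end{pmatrix},
\qquad
\begin{array}{l}\alpha_j=C_{jjjj},\quad \mu_1=C_{2121},\quad\mu_2=C_{1212},\\ \delta=C_{1122}+C_{1221}.\end{array}
\end{equation}
We assume that $\delta\neq0$ and $\mu_1<s^2<\alpha_1$. Put $\beta^2=\alpha_1-s^2$ and $w=s^2-\mu_1$, so that $\cR_{11}=-\eps\beta^2$. Let $\theta_R=\delta\cR_{22}/\cR_{11}$, and let $\theta_v$ be the larger root of
\begin{equation}\label{thv}
(\theta-\alpha_2)(\beta^2\theta-\delta^2)=\mu_2w\theta .
\end{equation}
Both $\alpha_2$ and $\delta^2/\beta^2$ lie strictly between the roots of \eqref{thv}.

For real $k$ let $\omega_2^2(k)\leq\omega_1^2(k)$ be the eigenvalues of \eqref{Aiso}, with $\omega_j>0$. For the statements on uniform stability we assume that the shock outruns all quasi-shear waves:
\begin{equation}\label{S}
\omega_2(k)<\omega_1(k)\quad\mbox{and}\quad|\omega_2'(k)|<s\quad\mbox{for all real }k .
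\end{equation}
This holds, for example, for the material \eqref{nh} and for the moduli of linear isotropic elasticity. The function $\omega_1$ is then analytic and even. It is convex, being a maximum of norms of $\xi$, and its slope tends to $\sqrt{\alpha_1}>s$. So there is a unique $k_g>0$ with $\omega_1'(k_g)=s$. Put
\[
\omega_g=\omega_1(k_g),\qquad \tau_g=\omega_g-sk_g>0,\qquad \theta_g=\mu_1k_g^2+\alpha_2-\omega_g^2<0 .
\]

\begin{theorem}\label{t3}
{\rm(a)} Let $\Gamma=0$, as for the isentropic system. The shock is violently unstable if and only if $\theta_R>\theta_v$. Under \eqref{S} it is uniformly stable if and only if $\theta_g<\theta_R<\theta_v$.

{\rm(b)} Let $\Gamma_{11}\neq0$, and suppose that $\theta_\Gamma=\delta\Gamma_{22}/\Gamma_{11}$ satisfies $\max(0,\theta_R)\leq\theta_\Gamma\leq\alpha_2$. The shock is violently unstable if and only if
\[
\eps\Gamma_{11}s^2\geq\sqrt{\alpha_1}\,(\sqrt{\alpha_1}+s).
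\]
Under \eqref{S} it is uniformly stable if and only if
\[
\eps\Gamma_{11}s^2\tau_g<\beta^2\omega_g\,\frac{\theta_g-\theta_R}{\theta_g-\theta_\Gamma}.
\]

{\rm(c)} If all principal stretches ahead of the shock are equal, then $\theta_R=\delta(\delta-Rw)/\beta^2$. If in addition $\Gamma=0$ and $\delta>0$, then the shock is never violently unstable, and under \eqref{S} it is uniformly stable whenever $Rw\leq\delta$.
\end{theorem}

\begin{proof}
{\it The determinant.} For $d=3$ the third eigenvalue of $\cA(\xi)$ has the form $\mu_1k^2+\mu_3|\eta|^2$ with $\mu_3>0$. By Lemma \ref{l1} the root $k$ therefore belongs to the block \eqref{Aiso}. Put $\theta=\mu_1k^2+\alpha_2|\eta|^2-\omega^2$ and $r=\theta N-\delta k\eta$. By Lemma \ref{l1}, $\theta\neq0$ if $\Imag k>0$. Formula \eqref{Delta} gives
\begin{equation}\label{Diso}
\Delta=-\eps k\left\{\beta^2\omega\,(\theta-\theta_R|\eta|^2)-\eps s^2\tau\,(\Gamma_{11}\theta-\delta\Gamma_{22}|\eta|^2)\right\}.
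\end{equation}
For $\eta=0$ and $\tau\neq0$ this vanishes exactly when $\eps\Gamma_{11}s^2=\sqrt{\alpha_1}(\sqrt{\alpha_1}+s)$. From now on $|\eta|=1$. The dispersion relation $(\alpha_1k^2+\mu_2-\omega^2)\theta=\delta^2k^2$ can be written as
\begin{equation}\label{disp}
k^2\big((\alpha_1-\mu_1)\theta-\delta^2\big)=\theta(\alpha_2-\mu_2-\theta).
\end{equation}

{\it Imaginary $\tau$.} By uniqueness of the root, $k(-\bar\tau)=-\overline{k(\tau)}$. For $\tau=iu$, $u\geq0$, we thus have $k=iq$ and $\omega=i(u+sq)$. Here $q>0$, also for $u=0$, because $\omega\neq0$. Then
\[
\theta-\alpha_2=(u+sq)^2-\mu_1q^2\geq wq^2,\qquad (\beta^2\theta-\delta^2)q^2=\theta(\mu_2+u^2+2suq)\geq\mu_2\theta ,
\]
with equalities only for $u=0$. Comparing with \eqref{thv}, we find $\theta(0)=\theta_v$ and $\theta(iu)>\theta_v$ for $u>0$. Since $\theta(iu)\to+\infty$, the open half-axis is mapped onto $(\theta_v,\infty)$.

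Conversely, let $\theta$ be real at a point where $\Imag k>0$. Both factors on the right of \eqref{disp} are nonzero by Lemma \ref{l1}, since $\alpha_2-\mu_2-\theta=\omega^2-\mu_1k^2-\mu_2$. So $k^2$ is real, and then $\omega^2$ is real. As $k$ and $\omega$ have positive imaginary parts, they are purely imaginary, and so is $\tau$.

{\it Real $\tau$ under \eqref{S}.} A real root on a branch $\tau=\pm\omega_j(k)-sk$ with $d\tau/dk\neq0$ is simple. It is the boundary value of $k(\tau)$ if and only if $d\tau/dk>0$. This excludes the branches with $j=2$. On the branches with $j=1$ we have $|\tau|\geq\tau_g$. Hence $\Imag k>0$ for $|\tau|<\tau_g$, while for $\tau\geq\tau_g$ the root is real, $k\geq k_g$, and $\omega=\omega_1(k)$. On this half-line $\omega_1>sk$ and $\omega_1'\geq s$, so
\[
\frac{d\theta}{dk}=2\mu_1k-2\omega_1\omega_1'\leq-2wk .
\]
Thus $\theta$ decreases from $\theta_g$ to $-\infty$. The half-line $\tau\leq-\tau_g$ is symmetric. In particular, $k$ and $r$ never vanish, and Proposition \ref{p1} applies.

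{\it Proof of} (a). By \eqref{Diso} the zeros of $\Delta$ are the points where $\theta=\theta_R$. We have shown that the real values of $\theta$ for $\Imag\tau>0$ fill $(\theta_v,\infty)$. Under \eqref{S} its real values for $\Imag\tau\geq0$ fill $(-\infty,\theta_g]\cup[\theta_v,\infty)$. This proves (a).

{\it Proof of} (b). Put
\[
\Xi=\theta_\Gamma-\theta,\quad K=\theta_\Gamma-\theta_R\geq0,\quad \Phi=\omega\Big(1-\frac K\Xi\Big),\quad \kappa=\frac{\eps\Gamma_{11}s^2}{\beta^2},\quad\lambda=\frac{\sqrt{\alpha_1}}{\sqrt{\alpha_1}-s}.
\]
Then $\Delta=\eps\beta^2k\,\Xi f$ with $f=\Phi-\kappa\tau$. Since $\Xi=\omega^2-\mu_1k^2-(\alpha_2-\theta_\Gamma)$, Lemma \ref{l1} gives $\Xi\neq0$ and $\Imag\Phi\geq\Imag\omega>0$ whenever $\Imag k>0$. The root $k$ is simple at $\eta=0$, so by homogeneity $\Phi=\lambda\tau+O(1)$ as $\tau\to\infty$.

We also have $\Imag\omega\leq\sqrt{\alpha_1}\,\Imag k$. Otherwise, replacing $s$ by a number slightly greater than $\sqrt{\alpha_1}$, we would get a root with $\Imag\tau>0$ and $\Imag k>0$, contrary to Hersh's lemma. Equivalently, $\Imag\omega\geq\lambda\,\Imag\tau$. So for $\kappa<\lambda$ we get $\Imag f>0$ when $\Imag\tau>0$, and there is no violent instability.

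For $\kappa=\lambda$ the determinant vanishes at $\eta=0$. For $\kappa>\lambda$ the real function $f(iu)/i$ is positive at $u=0$ and negative for large $u$, so it has a zero $u>0$. The inequality $\kappa\geq\lambda$ is the one stated in (b).

Under \eqref{S} we have $\Xi\geq\theta_\Gamma-\theta_g>0$ for real $|\tau|\geq\tau_g$, and $f$ is real and odd there. Lemma \ref{l2}(a) with $\zeta=\tau$ and $\zeta_\pm=\pm\tau_g$ shows that uniform stability is equivalent to $f(\tau_g)>0$. This is the second inequality in (b).

{\it Proof of} (c). Behind the shock the ratio of the lateral stretch to the normal one equals $R\neq1$. The standard formulas for the instantaneous moduli of an isotropic material \cite[Chapter 6]{Og} then give
\[
P_{11}^+-P_{22}^+=(1-R^2)\mu_1,\qquad C_{1221}=\mu_1-P_{11}^+ .
\]
Ahead of the shock the Cauchy stress is spherical, so $P_{22}^-=RP_{11}^-=R(P_{11}^++\eps s^2)$. Hence
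\[
\cR_{22}=P_{22}^--P_{22}^+-\eps(\delta-C_{1221})=\eps(Rw-\delta),
\]
which gives the formula for $\theta_R$. If $\delta>0$, then $\theta_R<\delta^2/\beta^2<\theta_v$. If also $Rw\leq\delta$, then $\theta_R\geq0>\theta_g$. It remains to apply (a).
\end{proof}

For the material \eqref{nh} we have $\delta=\theta_\Gamma=c^2$, and the inequalities assumed in (b) hold for all compressive shocks. We do not know an explicit criterion for general isotropic materials with $\Gamma\neq0$ when they fail. Part (a) concerns the setting of \cite{YS} and overlaps with the instability results obtained there.

\appendix
\section{Proof of Lemma \ref{l2}}\label{appA}

By Schwarz reflection, $\Phi-\lambda\zeta$ extends to a bounded holomorphic function off $[\zeta_-,\zeta_+]$. It has a real limit $b$ at infinity, and Cauchy's formula gives
\begin{equation}\label{rep}
f(\zeta)=(\lambda-\kappa)\zeta+b+\int_{\zeta_-}^{\zeta_+}\frac{m(t)\,dt}{t-\zeta},\qquad m=\frac1\pi\Imag\Phi>0 .
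\end{equation}
By monotone convergence this also holds at $\zeta_\pm$. If $b=0$, then $\Phi/\zeta<\lambda$ on $\mathbb{E}$, and $\Phi/\zeta\to\lambda$ at infinity. If $b\neq0$, then $\Phi/\zeta>\lambda$ near one of the points $\pm\infty$. This proves (c).

If $\kappa\leq\lambda$, then $\Imag f>0$ in the open half-plane by \eqref{rep}, in agreement with (b). Let $\kappa>\lambda$. Since $\Phi/\zeta\to\lambda$, the function $f$ has a zero on $\mathbb{E}$ if and only if $\kappa\leq\kappa_*$. If $\zeta_0\in\mathbb{E}$ is a zero, then
\[
\frac{f(\zeta)}{\zeta-\zeta_0}=\lambda-\kappa+\int_{\zeta_-}^{\zeta_+}\frac{m(t)\,dt}{(t-\zeta_0)(t-\zeta)} .
\]
The factor $t-\zeta_0$ has a fixed sign, so the right-hand side is not real for $\Imag\zeta>0$. Thus $f$ has no zeros there.

If $f$ has no zeros on $\mathbb{E}$, then $f>0$ on $(-\infty,\zeta_-]$, $\Imag f>0$ on $(\zeta_-,\zeta_+)$, and $f<0$ on $[\zeta_+,\infty)$. The argument of $f$ increases by $\pi$ along the real axis and by $\pi$ along a large upper semicircle. Hence $f$ has one zero with $\Imag\zeta>0$. This proves (b), and it shows that for $\kappa>\lambda$ there is always a zero in the closed half-plane.

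Finally, \eqref{rep} gives $f(\zeta_+)<f(\zeta_-)$ for $\kappa\geq\lambda$. So both statements in (a) are false in that case. For $\kappa<\lambda$ the zeros can only lie on $\mathbb{E}$. By \eqref{rep}, $f$ increases on each of the two half-lines, and $f(\pm\infty)=\pm\infty$. Hence there are no zeros if and only if $f(\zeta_-)<0<f(\zeta_+)$. \hfill$\Box$

\section{Proof of Theorem \ref{t2}}\label{appB}

(a) We have $g_2\geq g_1=(M_*/M)^2+M_*/M>2$. For diagonal $B$ we have $g_2=g_1$, and $g_1\to2$ as $M_1\to\infty$ with $w$ fixed. The claim follows from Theorem \ref{t1}(b).

(b) Put $t=Mk_+/\omega_+>0$. By \eqref{usc1}, uniform stability means that $K/(1+k_+^2)+gt<1$ for all $\nu$.

For a fixed $\nu$ choose matrices $\cB>0$ with $M_1^2=n$, $M_2^2=n^2$ and $\ell=-\sqrt{n^3-1}$. Then $\sigma^2=n^2+n+2$. By \eqref{glan}, $k_+\to\infty$ and $t\to1+\beta$ as $n\to\infty$. This proves that \eqref{all} is necessary.

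For the converse let $\xi=k_+N+\nu$ and $Z=N-(M/\omega_+)\xi$. By the dispersion relation and \eqref{glan},
\[
\xi\cdot(I+\cB)\xi=\omega_+^2,\qquad N\cdot(I+\cB)\xi=M\omega_+ .
\]
Hence $Z\cdot(I+\cB)Z=\beta^2$, and so
\[
|Z|^2=(1-t)^2+\frac{t^2}{k_+^2}<\beta^2 .
\]
It follows that $t<1+\beta$, and then
\[
t^2\,\frac{1+k_+^2}{k_+^2}<\beta^2-1+2t<(1+\beta)t .
\]
The inequality $Rw\leq1$ is the same as $K\leq1$, and \eqref{all} says that $g\leq1/(1+\beta)$. Therefore
\[
\frac{K}{1+k_+^2}+gt\leq\frac1{1+k_+^2}+\frac t{1+\beta}<1 .
\]

(c) For a polytropic gas $h=pJ/(\gamma-1)$, $c^2=\gamma p^+$ and $\cG=\gamma-1$. Relations \eqref{Hug} give
\[
\frac{p^-}{p^+}=\frac{2-(\gamma-1)\eps}{2+(\gamma+1)\eps},\qquad w=\frac2{2+(\gamma+1)\eps}.
\]
The conditions $w<1$ and $p^->0$ mean that $0<\eps<2/(\gamma-1)$. Hence $g<2$ and $Rw<1$, so (a) and (b) apply. On this interval the left-hand side of \eqref{all} increases from $0$ to a value greater than $2$. It equals $1$ at exactly one point, which defines $R_\gamma$. For $\gamma=5/3$ this happens when $\beta^2+2\beta=2$, that is, for $\beta=\sqrt3-1$ and $\eps=\sqrt3/2$. \hfill$\Box$

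\end{document}
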